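\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Helmholtz solutions with the same modulus]{Solutions of the Helmholtz equation with the same modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaming and P\'erez-Esteva asked whether a solution of the Helmholtz equation in a domain of $\R^n$ is determined by its modulus, up to a constant phase and complex conjugation. The answer is negative for every $n\ge2$, and we study the exceptions. In the plane we find all of them: they are products in Cartesian, polar, parabolic or elliptic coordinates whose foci lie outside the domain. Consequently, uniqueness holds for planar solutions that vanish at infinity. The same method gives uniqueness for Laplace eigenfunctions on every closed surface of non-zero Euler characteristic. For $n\ge3$ we show that the $N$-jets of the exceptional solutions span an algebraic set whose dimension has exact order $N^{n-2}$, while the jets of all solutions have dimension of order $N^{n-1}$. In particular, uniqueness holds on an open dense set of solutions.
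\end{abstract}
\maketitle

\section{Introduction}

\subsection{Monochromatic waves and phase retrieval}
Let $u$ and $v$ be complex-valued solutions of the Helmholtz equation
\begin{equation}\label{eq:H}
\Delta w+w=0
\end{equation}
in a domain $\Omega\subset\R^n$, $n\ge2$. We say that $v$ is a \emph{partner} of $u$ if $|v|=|u|$ in $\Omega$. Since solutions are real analytic, it is enough to check this on an open subset. The partners
\begin{equation}\label{eq:triv}
v=\gamma u\quad\text{and}\quad v=\gamma\bar u,\qquad |\gamma|=1,
\end{equation}
are called \emph{trivial}, and $u$ is called \emph{exceptional} if it has a non-trivial partner. Jaming and P\'erez-Esteva \cite{JP} asked whether all partners are trivial, that is, whether a monochromatic wave can be recovered from its intensity. See \cite{GKR} for a survey of phase retrieval problems.

The general question was left open in \cite{JP}. A positive answer was stated there for real-valued solutions, for zonal solutions, for solutions with non-zero spherical mean, and for all solutions when $n=2$. The last two statements are not correct. Indeed, the functions
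\begin{equation}\label{eq:ex}
u=2e^{ix_1}+e^{ix_2},\qquad v=e^{ix_1}+2e^{ix_2}
\end{equation}
have the same modulus and non-zero means over small spheres centered at the origin, but they are not related by \eqref{eq:triv}. The argument in \cite{JP} relies on the linear independence of products of two Bessel functions, whereas the recurrence relations give
\[
(\nu+1)J_{\nu+1}(J_{\nu+1}+J_{\nu+3})=(\nu+2)J_{\nu+2}(J_\nu+J_{\nu+2}).
\]
So exceptional solutions exist in every dimension. What remains to be understood is which solutions are exceptional, and how many of them there are.

\subsection{Main results}
Our first theorem answers both questions in the plane, which we identify with $\C$.

\begin{theorem}\label{th:plane}
Let $u$ be a solution of \eqref{eq:H} in a domain $\Omega\subset\C$ and let $v$ be a non-trivial partner of $u$. Then there is a polynomial
\[
Q(z)=\kappa z^2+\kappa_1z+\kappa_0,\qquad \kappa\in\R,\quad \kappa_1,\kappa_0\in\C,
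\]
without zeros in $\Omega$, such that near every point of $\Omega$, in the coordinates $s+it=\int Q^{-1/2}dz$,
\begin{equation}\label{eq:prod}
u=X(s)Y(t),\qquad v=X(s)\overline{Y(t)}.
\end{equation}
Here neither $X$ nor $Y$ is a constant multiple of a real function, and
\begin{equation}\label{eq:ode}
X''+p(s)X=0,\qquad Y''+q(t)Y=0,\qquad p(s)+q(t)=|Q|,
\end{equation}
with real $p$ and $q$.

Conversely, if $Q\not\equiv0$ has the form above, then $|Q|$ can be written as $p(s)+q(t)$ near every point where $Q\ne0$. For any $X$ and $Y$ as above, \eqref{eq:prod} defines there a solution and a non-trivial partner of it.
\end{theorem}

The coordinates are Cartesian if $Q$ is constant and parabolic if $Q$ has degree one. They are polar if $Q$ has a double zero and elliptic if it has two simple zeros. These are the four classical systems in which \eqref{eq:H} separates \cite{Mi}, and the zeros of $Q$ are their foci. In the whole plane only the first system can occur.

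\begin{corollary}\label{cor:entire}
A solution $u$ of \eqref{eq:H} in $\R^2$ is exceptional if and only if, after a rotation, $u=X(x_1)Y(x_2)$, where
\[
X''+pX=0,\qquad Y''+(1-p)Y=0
\]
for a real constant $p$, and neither factor is a constant multiple of a real function. In particular, a solution in $\R^2$ that tends to zero at infinity has only trivial partners.
\end{corollary}

This applies to all planar \emph{Herglotz waves}, that is, to the functions $\int_{S^{n-1}}e^{ix\cdot\omega}g(\omega)\,d\omega$ with $g\in L^2(S^{n-1})$ and $n=2$. The proof of Theorem \ref{th:plane} is based on a holomorphic quadratic differential associated with the pair $u,v$. It also shows that Laplace eigenfunctions on a closed surface of non-zero Euler characteristic have only trivial partners, see Corollary \ref{cor:surf}.

For $n\ge3$ decay at infinity does not guarantee uniqueness, and there are exceptional solutions of several different kinds, see Section \ref{ss:final}. Our second theorem determines the size of the exceptional set. Let $j_x^Nu$ be the Taylor polynomial of order $N$ of the function $y\mapsto u(x+y)$ at $y=0$. These polynomials, for all solutions $u$, form a real vector space $\cJ_N$. Let $\Sigma_N$ be the smallest real algebraic subset of $\cJ_N$ that contains $j_x^Nu$ for every exceptional solution $u$ in every domain $\Omega$ and for every $x\in\Omega$. Finally, let $h_N$ be the dimension of the space of homogeneous harmonic polynomials of degree $N$ in $\R^n$. Then $h_N\asymp N^{n-2}$ and
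\[
\dim\cJ_N=2(h_0+\dots+h_N)\asymp N^{n-1}.
\]

\begin{theorem}\label{th:main}
Let $n\ge3$. For every $N\ge0$,
\[
2h_N\le\dim\Sigma_N\le24h_N.
\]
In particular, $\Sigma_N\ne\cJ_N$ for $N\ge11n$.
\end{theorem}

Informally, a general solution depends on arbitrary functions of $n-1$ variables, and an exceptional one on functions of only $n-2$ variables. It follows that uniqueness can be certified by finitely many derivatives at a single point.

\begin{corollary}\label{cor:gen}
Let $n\ge3$. There is a non-zero polynomial $P$ on $\cJ_{11n}$ such that any solution $u$ with $P(j_x^{11n}u)\ne0$ for some $x$ has only trivial partners. In every domain such solutions form an open dense set with respect to locally uniform convergence. Almost surely, the complex random wave of Berry \cite{B} has only trivial partners.
\end{corollary}

The upper bound in Theorem \ref{th:main} is obtained by estimating the kernel of the symbol of an overdetermined system, as in the formal theory of differential equations \cite{Se}. In our case the determinant of the symbol is a Wronskian of four solutions along complex isotropic lines. This Wronskian may vanish identically, but then it forces a geometric condition that supplies the missing equation.

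Both theorems start from the following factorization. It is a counterpart of the classical operation of conjugating one factor of an entire function \cite{W}. We state it on a manifold, where $\Delta$ is the Laplace--Beltrami operator and partners are defined as before.

\begin{lemma}\label{l:fact}
Let $u$ be a solution of \eqref{eq:H} on a connected smooth Riemannian manifold $\Omega$ and let $v$ be a non-trivial partner of $u$. Define real solutions $a,b,c,d$ by
\begin{equation}\label{eq:abcd}
u=(a-d)+i(b+c),\qquad v=(a+d)+i(b-c).
\end{equation}
Then $ad=bc$. There is an open dense set $\Omega_0\subset\Omega$ on which $a\neq0$ and the ratios $\alpha=b/a$, $\beta=c/a$ have non-zero orthogonal gradients. On this set
\begin{equation}\label{eq:fact}
u=a(1+i\alpha)(1+i\beta),\qquad v=a(1+i\alpha)(1-i\beta).
\end{equation}
\end{lemma}

\begin{proof}
We have $|v|^2-|u|^2=4(ad-bc)$, so $ad=bc$. We use several times that a solution vanishing on an open set vanishes identically \cite{A}. If $a\equiv0$, then $b\equiv0$ or $c\equiv0$, which gives $v=-u$ or $v=-\bar u$. Thus $\{a\ne0\}$ is dense. On this set $d=a\alpha\beta$, and \eqref{eq:fact} follows.

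If $\beta$ were constant on an open set, then $v=\gamma u$ there and hence everywhere. In the same way a constant $\alpha$ would give $v=\gamma\bar u$. Therefore the open set $\Omega_0$ where $a$, $\nabla\alpha$ and $\nabla\beta$ do not vanish is dense.

Finally, the ratio of any solution to $a$ is annihilated by the operator $L=\Delta+2\nabla\log|a|\cdot\nabla$. Hence
\[
0=L(\alpha\beta)=\alpha L\beta+\beta L\alpha+2\nabla\alpha\cdot\nabla\beta=2\nabla\alpha\cdot\nabla\beta.\qedhere
\]
\end{proof}

The notation of this lemma is kept throughout the paper.

\subsection*{Structure of the paper}
In Section \ref{se:2} we construct the quadratic differential and show that it has no zeros. Section \ref{se:3} contains the proofs of Theorem \ref{th:plane} and Corollary \ref{cor:entire}, and the application to closed surfaces. In Section \ref{se:4} we prepare some facts on harmonic polynomials, semialgebraic sets and iterated gradients. The dimension estimate is proved in Section \ref{se:5}. Theorem \ref{th:main} and Corollary \ref{cor:gen} are deduced from it in Section \ref{se:6}, which ends with examples and questions.

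\section{Toolbox for dimension two}\label{se:2}

In this section $\Omega$ is a connected oriented smooth Riemannian surface, $u$ is a solution of \eqref{eq:H} on $\Omega$, and $v$ is a non-trivial partner of $u$. The use of holomorphic quadratic differentials goes back to Hopf \cite{Ho}. The way they produce Liouville metrics below is parallel to the theory of geodesic flows with a quadratic integral, see Kolokol'tsov \cite{Ko}.

\subsection{A holomorphic quadratic differential}
Let $z$ be a local conformal coordinate and write $\partial=\partial/\partial z$. We put
\[
\Phi=(\partial b\,\partial c-\partial a\,\partial d)\,dz^2=\tfrac14(\partial u\,\partial\bar u-\partial v\,\partial\bar v)\,dz^2.
\]
This expression does not depend on the choice of $z$.

\begin{lemma}\label{l:hopf}
The differential $\Phi$ is holomorphic. On $\Omega_0$ it equals $a^2\,\partial\alpha\,\partial\beta\,dz^2$, and in particular it does not vanish there.
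\end{lemma}

\begin{proof}
If the metric is $\mu|dz|^2$, then \eqref{eq:H} reads $4\bar\partial\partial w=-\mu w$. Therefore
\[
4\bar\partial(\partial b\,\partial c-\partial a\,\partial d)=-\mu\,\partial(bc-ad)=0.
\]
The formula on $\Omega_0$ is obtained by substituting $b=a\alpha$, $c=a\beta$, $d=a\alpha\beta$.
\end{proof}

\subsection{Natural coordinates}
Near a point where $\Phi\ne0$ there is a conformal coordinate $\zeta=s+it$ with $d\zeta^2=4i\Phi$. It is unique up to the changes $\zeta\mapsto\pm\zeta+\mathrm{const}$, and we call it \emph{natural}.

\begin{lemma}\label{l:sep}
Near every point of $\Omega_0$, one of the functions $\alpha,\beta$ depends only on $s$ and the other only on $t$. Moreover, $a=X_0(s)Y_0(t)$ for some real functions $X_0$ and $Y_0$.
\end{lemma}

\begin{proof}
Let $\partial=\partial/\partial\zeta$. By Lemma \ref{l:hopf}, $a^2\partial\alpha\,\partial\beta=1/(4i)$, so $\partial\alpha\,\partial\beta$ is purely imaginary. Since the gradients are orthogonal, $\partial\alpha\,\overline{\partial\beta}$ is purely imaginary too. Multiplying these two numbers we see that $(\partial\alpha)^2$ is real. It is non-zero, so it has a constant sign near the point.

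If it is positive, then $\alpha_t=0$ and, by orthogonality, $\beta_s=0$. If it is negative, then $\alpha_s=0$ and $\beta_t=0$. In both cases $a^2\alpha'\beta'=1$, where the prime denotes the derivative in the only variable of the function. This is the required product form of $a$.
\end{proof}

\begin{prop}\label{pr:liou}
The differential $\Phi$ has no zeros in $\Omega$. In every natural coordinate the metric $\mu(ds^2+dt^2)$ satisfies $\mu_{st}=0$.
\end{prop}

\begin{proof}
We have $a_{ss}+a_{tt}+\mu a=0$. By Lemma \ref{l:sep},
\[
\mu=-X_0''/X_0-Y_0''/Y_0
\]
near every point of $\Omega_0$. Thus $\mu_{st}=0$ on a dense set, and by continuity wherever $\Phi\ne0$.

Suppose that $\Phi$ has a zero of order $k\ge1$. In a suitable conformal coordinate $z$ centered at this zero, the function $\zeta=z^{(k+2)/2}$ is a natural coordinate on any small sector with vertex at $0$. A part of the sector $0\le\arg z\le\pi/(k+2)$ is mapped onto a square $0\le s,t\le\delta$. The function $\mu$ is continuous on this square except at the vertex $\zeta=0$, and $\mu_{st}=0$ inside. Hence
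\[
\mu(s,t)=\mu(s,\delta)+\mu(\delta,t)-\mu(\delta,\delta),\qquad 0<s,t\le\delta,
\]
and $\mu$ is bounded. On the other hand, $\mu$ is the product of $|dz/d\zeta|^2$ and a continuous positive function of $z$, so $\mu\to\infty$ as $\zeta\to0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:plane}}\label{se:3}

\subsection{The polynomial $Q$}
We begin with a computation. Let $Q$ be a holomorphic function without zeros, let $\zeta=s+it=\int Q^{-1/2}dz$, and let $z=F(\zeta)$ be the local inverse. Then $(F')^2=Q(F)$, and two differentiations give $2F'''=Q''(F)F'$. The Euclidean metric equals $|F'|^2|d\zeta|^2=|Q|\,|d\zeta|^2$. Since $\partial_s\partial_t=i(\partial_\zeta^2-\partial_{\bar\zeta}^2)$, we get
\begin{equation}\label{eq:Q}
\partial_s\partial_t|Q|=-2\im\big(F'''\,\overline{F'}\big)=-|Q|\im Q''.
\end{equation}
In these coordinates the Helmholtz equation is
\begin{equation}\label{eq:Hst}
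w_{ss}+w_{tt}+|Q|w=0.
\end{equation}

Now let $u$ and $v$ be as in the theorem. Lemma \ref{l:hopf} and Proposition \ref{pr:liou} allow us to write $4i\Phi=dz^2/Q$, where $Q$ is holomorphic and has no zeros in $\Omega$. By Proposition \ref{pr:liou} and \eqref{eq:Q}, the holomorphic function $Q''$ is real-valued. It is therefore a real constant, and $Q$ is a polynomial of the required form.

\subsection{Separation of variables}
We apply Lemma \ref{l:sep} at one point of $\Omega_0$. Replacing $Q$ by $-Q$ interchanges the two coordinate directions, so we may assume that $\alpha=\alpha(s)$ and $\beta=\beta(t)$ near this point. Then
\begin{equation}\label{eq:three}
ab_t-ba_t=0,\qquad ac_s-ca_s=0,\qquad aa_{st}-a_sa_t=0
\end{equation}
near the point. The vector fields $\partial_s$ and $\partial_t$ are real analytic and are defined everywhere in $\Omega$ up to a common sign. This sign does not affect \eqref{eq:three}. Since $\Omega$ is connected, \eqref{eq:three} holds in all of $\Omega$.

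Take a small coordinate rectangle around an arbitrary point of $\Omega$, and a point $(s_0,t_0)\in\Omega_0$ in this rectangle. Put
\[
X(s)=(a+ib)(s,t_0),\qquad Y(t)=\frac{(a+ic)(s_0,t)}{a(s_0,t_0)}.
\]
By \eqref{eq:three}, near $(s_0,t_0)$ we have $\alpha=\alpha(s)$, $\beta=\beta(t)$ and
\[
a(s,t)\,a(s_0,t_0)=a(s,t_0)\,a(s_0,t).
\]
So \eqref{eq:fact} gives \eqref{eq:prod} near $(s_0,t_0)$, and by analyticity in the whole rectangle. As $\alpha$ and $\beta$ are not constant, neither $X$ nor $Y$ is a multiple of a real function.

By \eqref{eq:Q}, $|Q|=p(s)+q(t)$ in the rectangle for some real $p$ and $q$. Inserting $u=XY$ into \eqref{eq:Hst} we find a constant $\lambda$ such that
\[
X''+(p-\lambda)X=0,\qquad Y''+(q+\lambda)Y=0.
\]
The same computation for $v=X\overline Y$ shows that $\overline Y$ also solves the second equation. Hence $\lambda$ is real, and it can be absorbed into $p$ and $q$. This proves \eqref{eq:ode}.

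For the converse, \eqref{eq:Q} shows that locally $|Q|=p(s)+q(t)$. If $X$ and $Y$ satisfy \eqref{eq:ode}, then $XY$ and $X\overline Y$ solve \eqref{eq:Hst} and have the same modulus. A relation $v=\gamma u$ would give $\overline Y=\gamma Y$, and a relation $v=\gamma\bar u$ would give $X=\gamma\overline X$. Either of them means that one factor is a multiple of a real function. The theorem is proved. \qed

\subsection{Entire solutions}
We now prove Corollary \ref{cor:entire}. Let $u$ be an exceptional solution in $\C$. The polynomial $Q$ has no zeros, so it is constant. After a rotation and a dilation, $s$ and $t$ become the Cartesian coordinates. The sum $p(s)+q(t)$ is constant, and so are $p$ and $q$. The solutions of \eqref{eq:ode} extend analytically to the whole line, and the product formula extends to the plane. The converse is contained in Theorem \ref{th:plane}.

If such a product tends to zero at infinity, then $X(x_1)\to0$ both as $x_1\to+\infty$ and as $x_1\to-\infty$. No non-zero solution of $X''+pX=0$ with constant $p$ has this property. \qed

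\subsection{Concluding remarks}
Flatness was not used in Section \ref{se:2}, and this gives the following result.

\begin{corollary}\label{cor:surf}
Let $M$ be a closed connected smooth Riemannian surface with $\chi(M)\ne0$. If $u$ and $v$ are complex-valued Laplace eigenfunctions on $M$ with the same eigenvalue and $|u|=|v|$, then $v=\gamma u$ or $v=\gamma\bar u$ for a unimodular constant $\gamma$.
\end{corollary}

\begin{proof}
The case of the zero eigenvalue is clear. Otherwise we rescale the metric to obtain \eqref{eq:H} and, if necessary, pass to the orientable double cover. Suppose that $v$ is a non-trivial partner of $u$. By Proposition \ref{pr:liou}, the surface carries a holomorphic quadratic differential without zeros. The horizontal directions of this differential form a continuous line field, so the Euler characteristic is zero.
\end{proof}

The topological assumption cannot be dropped, since the pair \eqref{eq:ex} is defined on a flat torus. By Proposition \ref{pr:liou}, a torus can have exceptional eigenfunctions only if its metric is locally of the Liouville form $(p(s)+q(t))(ds^2+dt^2)$.

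\section{Toolbox for higher dimensions}\label{se:4}

From now on $n\ge3$. For $\xi\in\C^n$ we write $\xi^2=\xi_1^2+\dots+\xi_n^2$ and $\partial_\xi=\xi\cdot\nabla$. The vector $\xi$ is \emph{isotropic} if $\xi^2=0$. The polynomial $\xi^2$ is irreducible over $\C$. Hence a polynomial vanishes on all isotropic vectors if and only if it is divisible by $\xi^2$.

\subsection{Harmonic polynomials and jets of solutions}
Let $\cH_N$ be the space of real homogeneous harmonic polynomials of degree $N$. We refer to \cite[Chapter IV]{SW} for its standard properties. Its dimension $h_N$ is non-decreasing in $N$, and we put $h_N=0$ for $N<0$. For $N\ge0$,
\begin{equation}\label{eq:dim}
\begin{aligned}
h_N&=\binom{N+n-2}{n-2}+\binom{N+n-3}{n-2},\\
\sum_{j=0}^Nh_j&=\binom{N+n-1}{n-1}+\binom{N+n-2}{n-1}.
\end{aligned}
\end{equation}

Let $\cR_N$ be the space of real polynomials $w$ of degree at most $N$ such that $\Delta w+w$ has no terms of degree $\le N-2$. It contains the Taylor polynomials of order $N$ of all real solutions. Two elements of $\cR_N$ with the same terms of degree less than $N$ differ by an element of $\cH_N$.

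Let $\psi_\ell(r)$ be the multiple of $r^{-\nu}J_\nu(r)$, $\nu=\ell+n/2-1$, with $\psi_\ell(0)=1$. The functions
\begin{equation}\label{eq:mult}
\psi_\ell(|x|)Z(x),\qquad Z\in\cH_\ell,
\end{equation}
are Herglotz waves, and the Taylor series of \eqref{eq:mult} starts with $Z$. By induction on $N$, each element of $\cR_N$ is the Taylor polynomial of exactly one sum of such functions with $\ell\le N$. Thus $\cJ_N=\cR_N+i\cR_N$, and $\dim\cJ_N=2(h_0+\dots+h_N)$.

\begin{lemma}\label{l:ker}
Let $D$ be a real homogeneous polynomial of degree $k$ that is not divisible by $\xi^2$. Then the kernel of the operator $D(\nabla)$ on $\cH_N$ has dimension $h_N-h_{N-k}$.
\end{lemma}

\begin{proof}
We have to show that $D(\nabla)$ maps $\cH_N$ onto $\cH_{N-k}$. Consider the scalar product $\langle f,g\rangle=(f(\nabla)g)(0)$. Among the homogeneous polynomials of a given degree, the orthogonal complement of the harmonic ones consists of the multiples of $|x|^2$. Suppose that $f\in\cH_{N-k}$ is orthogonal to the image. Then
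\[
\langle Df,g\rangle=\langle f,D(\nabla)g\rangle=0\qquad\text{for all } g\in\cH_N,
\]
so $|x|^2$ divides $Df$. By irreducibility it divides $f$. Since $f$ is harmonic, $f=0$.
\end{proof}

\subsection{Dimension of semialgebraic sets}
We need the following facts, see \cite[Section 2.8]{BCR} and \cite[Chapter 4]{vdD}.
\begin{itemize}
\item A semialgebraic set and its Zariski closure have the same dimension.
\item The dimension of a finite union is the maximum of the dimensions.
\item If $\pi$ is a linear map and $E$ is semialgebraic, then $\pi(E)$ is semialgebraic and $\dim\pi(E)\le\dim E$. If, in addition, every fiber of $\pi|_E$ has dimension at most $m$, then $\dim E\le\dim\pi(E)+m$.
\end{itemize}

\subsection{Iterated gradients}
For a quadruple $\bw=(a,b,c,d)$ of real functions we put
\[
F_j(\bw)=\sum_{i_1,\dots,i_j=1}^n\big(\partial_{i_1}\cdots\partial_{i_j}a\;\partial_{i_1}\cdots\partial_{i_j}d-\partial_{i_1}\cdots\partial_{i_j}b\;\partial_{i_1}\cdots\partial_{i_j}c\big),
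\]
so that $F_0(\bw)=ad-bc$. Suppose that $a,b,c,d$ solve \eqref{eq:H}. Then so do their derivatives, and the product rule gives $\Delta F_j+2F_j=2F_{j+1}$. For the quadruple of Lemma \ref{l:fact} we conclude that
\begin{equation}\label{eq:Fj}
F_j(\bw)\equiv0,\qquad j=0,1,2,\dots
\end{equation}

\section{The dimension estimate}\label{se:5}

\subsection{Main proposition}
The upper bound in Theorem \ref{th:main} will follow from the next statement.

\begin{prop}\label{pr:key}
For every $N\ge3$ there is a semialgebraic set $E_N\subset\cR_N^4$ with $\dim E_N\le24h_N$ and with the following property. If $v$ is a non-trivial partner of $u$ in a domain $\Omega$, and $\bw=(a,b,c,d)$ is defined by \eqref{eq:abcd}, then $j_x^N\bw\in E_N$ for all $x$ in a dense subset of $\Omega$.
\end{prop}

The set $E_N$ is the union of two parts. To describe them we introduce two differential expressions. The first one is the Wronskian
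\[
D_x(\xi)=\det\big(\partial_\xi^ja(x),\ \partial_\xi^jb(x),\ \partial_\xi^jc(x),\ \partial_\xi^jd(x)\big)_{j=0}^3,
\]
a real homogeneous polynomial in $\xi$ of degree $6$. The second one is the matrix
\[
U(\alpha)=(n-1)\,T\,(\nabla^2\alpha)\,T-\tr(T\,\nabla^2\alpha)\,T,\qquad T=|\nabla\alpha|^2I-\nabla\alpha\otimes\nabla\alpha.
\]
Where $\nabla\alpha\ne0$, the matrix $T$ is $|\nabla\alpha|^2$ times the orthogonal projection onto the hyperplane $(\nabla\alpha)^\perp$. So $U(\alpha)=0$ if the restriction of the Hessian of $\alpha$ to this hyperplane is a multiple of the identity, that is, if the level surface of $\alpha$ is umbilic.

For $\bw=(a,b,c,d)\in\cR_N^4$ consider the following conditions.
\begin{enumerate}
\item[(i)] For $j=0,1,2,3$ the polynomial $F_j(\bw)$ has no terms of degree $\le N-j$.
\item[(ii)] The polynomial $D_0(\xi)$ is not divisible by $\xi^2$.
\item[(iii)] We have $a(0)\ne0$, the ratios $\alpha=b/a$ and $\beta=c/a$ have non-zero gradients at $0$, and the Taylor series of $U(\alpha)$ at $0$ has no terms of degree $\le N-2$.
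\end{enumerate}
Let $E_N'$ be defined by (i) and (ii), let $E_N''$ be defined by (i) and (iii), and put $E_N=E_N'\cup E_N''$. These sets are semialgebraic. For $N\ge4$, deleting the terms of degree $N$ maps $E_N'$ into $E_{N-1}'$ and $E_N''$ into $E_{N-1}''$. We call this map \emph{truncation}.

\subsection{Two lemmas}
The first lemma explains the choice of the two parts.

\begin{lemma}\label{l:alt}
Let $\bw$ be the quadruple of Lemma \ref{l:fact} in a domain $\Omega\subset\R^n$. Then either $D_x$ is not divisible by $\xi^2$ for all $x$ in a dense subset of $\Omega$, or $U(\alpha)\equiv0$ on $\Omega_0$.
\end{lemma}

\begin{proof}
Suppose that for some isotropic $\xi$ the real analytic function $x\mapsto D_x(\xi)$ is not identically zero. Then it is non-zero on a dense set, and the first alternative holds. So we assume that $D_x(\xi)=0$ for all $x\in\Omega$ and all isotropic $\xi$.

Fix $x\in\Omega_0$ and let $\Pi=(\nabla\alpha(x))^\perp$. This hyperplane contains the non-zero vector $\nabla\beta(x)$. Take orthonormal vectors $e,e'\in\Pi$ that are not both orthogonal to $\nabla\beta(x)$. The vector $\xi=e+ie'$ is isotropic, and
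\[
\partial_\xi\alpha(x)=0,\qquad \partial_\xi\beta(x)\ne0.
\]
Write $\alpha_0=\alpha(x)$ and $\beta_0=\beta(x)$. The functions
\[
a,\qquad a(\beta-\beta_0),\qquad a(\alpha-\alpha_0),\qquad a(\alpha-\alpha_0)(\beta-\beta_0)
\]
are linear combinations of $a,b,c,d$ with constant coefficients. We restrict their holomorphic extensions to the complex line $\tau\mapsto x+\tau\xi$. If $\partial_\xi^2\alpha(x)\ne0$, the restrictions vanish at $\tau=0$ to the orders exactly $0,1,2,3$. Their Wronskian is then non-zero, and hence $D_x(\xi)\ne0$, contrary to our assumption.

Thus $\partial_\xi^2\alpha(x)=0$. Taking the imaginary part we get $\partial_e\partial_{e'}\alpha(x)=0$. The pairs $e,e'$ considered above are dense among all orthonormal pairs in $\Pi$, so this equality holds for every such pair. Therefore the Hessian of $\alpha$ on $\Pi$ is a multiple of the identity, and $U(\alpha)(x)=0$.
\end{proof}

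The second lemma bounds the number of new parameters that appear in each degree.

\begin{lemma}\label{l:fiber}
Let $N\ge4$. Every fiber of the truncation $E_N'\to E_{N-1}'$, and every fiber of the truncation $E_N''\to E_{N-1}''$, has dimension at most $4(h_N-h_{N-6})$.
\end{lemma}

\begin{proof}
Fix a point $\bw=(a,b,c,d)$ of a fiber. Any other point of the fiber has the form $\bw+\dot\bw$ with $\dot\bw=(\dot a,\dot b,\dot c,\dot d)\in\cH_N^4$. For $j\le3$ we compare the terms of degree $N-j$ in $F_j(\bw)$ and in $F_j(\bw+\dot\bw)$. The terms that are quadratic in $\dot\bw$ have degree $2(N-j)>N-j$ and do not contribute. Hence (i) gives
\begin{equation}\label{eq:lin}
m_j(\nabla)\cdot\dot\bw=0,\qquad j=0,1,2,3,
\end{equation}
where
\[
m_j(\xi)=\big(\partial_\xi^jd(0),\ -\partial_\xi^jc(0),\ -\partial_\xi^jb(0),\ \partial_\xi^ja(0)\big).
\]

Suppose first that the fiber lies in $E_N'$. The matrix with rows $m_0,\dots,m_3$ has determinant $\pm D_0(\xi)$. Operators with constant coefficients commute, so we may multiply the system \eqref{eq:lin} by the adjugate matrix. It follows that $D_0(\nabla)$ annihilates each component of $\dot\bw$. By (ii) and Lemma \ref{l:ker}, $\dot\bw$ belongs to a fixed linear space of dimension $4(h_N-h_{N-6})$.

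Now suppose that the fiber lies in $E_N''$. Let $\alpha_0=\alpha(0)$ and $\beta_0=\beta(0)$, and choose orthonormal vectors $e,e'$ orthogonal to $\nabla\alpha(0)$. When $\bw$ is replaced by $\bw+\dot\bw$, the Taylor series of $\alpha$ does not change in degrees less than $N$. In degree $N$ it changes by
\[
\dot\alpha=(\dot b-\alpha_0\dot a)/a(0).
\]
The series of $T$ does not change in degrees $\le N-2$, and $e\cdot T(0)e'=0$. So the part of degree $N-2$ of the function $e\cdot U(\alpha)e'$ changes by
\[
(n-1)|\nabla\alpha(0)|^4\,\partial_e\partial_{e'}\dot\alpha.
\]
By (iii) this is zero. In other words,
\[
m_*(\nabla)\cdot\dot\bw=0,\qquad m_*(\xi)=(e\cdot\xi)(e'\cdot\xi)\,(-\alpha_0,1,0,0).
\]

Let $D_*(\xi)$ be the determinant of the matrix with rows $m_0,m_1,m_2,m_*$. It is a real homogeneous polynomial of degree $5$, and we claim that it is not divisible by $\xi^2$. Since $\xi^2$ does not divide a product of non-zero linear forms, there is an isotropic $\xi$ such that
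\[
(e\cdot\xi)\,(e'\cdot\xi)\,\partial_\xi\alpha(0)\,\partial_\xi\beta(0)\ne0.
\]
Let $(\rho_1,\dots,\rho_4)\in\C^4$ lie in the kernel of the matrix at this $\xi$. The last row gives $\rho_2=\alpha_0\rho_1$. The first three rows say that $\rho_1d-\rho_2c-\rho_3b+\rho_4a$ is $O(\tau^3)$ on the line $\tau\mapsto\tau\xi$. By (i) with $j=0$, we have $d=a\alpha\beta+O(\tau^3)$ on this line. Dividing by $a$ we obtain
\[
\rho_1(\alpha-\alpha_0)(\beta-\beta_0)+(\rho_1\beta_0-\rho_3)(\alpha-\alpha_0)+(\rho_4-\rho_3\alpha_0)=O(\tau^3).
\]
The functions $(\alpha-\alpha_0)(\beta-\beta_0)$, $\alpha-\alpha_0$ and $1$ vanish at $\tau=0$ to the orders exactly $2,1,0$. So the three coefficients are zero, and then all $\rho_k$ are zero. Thus $D_*(\xi)\ne0$, which proves the claim.

As in the first case, $D_*(\nabla)$ annihilates each component of $\dot\bw$. By Lemma \ref{l:ker}, the fiber has dimension at most
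\[
4(h_N-h_{N-5})\le4(h_N-h_{N-6}).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pr:key}}
Let $\bw$ be defined by \eqref{eq:abcd}. By \eqref{eq:Fj}, the jet $j_x^N\bw$ satisfies (i) at every $x\in\Omega$. By Lemma \ref{l:alt}, either it satisfies (ii) on a dense set, or it satisfies (iii) on the dense set $\Omega_0$. So $j_x^N\bw\in E_N$ on a dense set.

It remains to estimate the dimension. Each of the sets $E_3'$ and $E_3''$ has dimension at most $\dim\cR_3^4=4(h_0+\dots+h_3)$, and $h_j=h_j-h_{j-6}$ for $j\le3$. Applying Lemma \ref{l:fiber} successively to the two sequences $E_N'$ and $E_N''$, we get
\[
\dim E_N\le4\sum_{j=0}^N(h_j-h_{j-6})=4(h_{N-5}+\dots+h_N)\le24h_N.
\]
This completes the proof. \qed

\section{The size of the exceptional set}\label{se:6}

\subsection{Proof of Theorem \ref{th:main}}
We start with the upper bound. For $N\le2$ it is trivial, because $\dim\cJ_N\le6h_N$. Let $N\ge3$ and consider the image of $E_N$ under the linear map
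\[
(a,b,c,d)\mapsto(a-d)+i(b+c).
\]
By Proposition \ref{pr:key}, the Zariski closure of this image has dimension at most $24h_N$. For an exceptional solution $u$ it contains $j_x^Nu$ for a dense set of points $x$, and by continuity for all $x$. Hence it contains $\Sigma_N$.

For the lower bound we write $x=(x',x_n)$ and take a solution $B$ of $\Delta B+\frac34B=0$ in $\R^{n-1}$. The functions
\begin{equation}\label{eq:cyl}
u=e^{ix_n/2}B(x'),\qquad v=e^{ix_n/2}\overline{B(x')}
\end{equation}
solve \eqref{eq:H} and have the same modulus. The partner $v$ is non-trivial unless $B$ is a multiple of a real function. Since the equation for $B$ has linearly independent real solutions, every $B$ is a limit of solutions that are not such multiples. The set $\Sigma_N$ is closed, so it contains $j_0^Nu$ for every $B$. These jets form a linear space isomorphic to the space of $N$-jets of $B$. Its dimension is given by the second formula in \eqref{eq:dim} with $n-1$ in place of $n$, multiplied by two, and this equals $2h_N$.

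Finally, \eqref{eq:dim} implies
\[
\dim\cJ_N\ge\frac{2(N+n-2)}{n-1}\,h_N,
\]
and the right-hand side is greater than $24h_N$ for $N\ge11n$. \qed

\subsection{Proof of Corollary \ref{cor:gen}}
Let $N=11n$ and let $P$ be a non-zero polynomial on $\cJ_N$ that vanishes on $\Sigma_N$. The first statement follows from the definition of $\Sigma_N$.

Derivatives of solutions depend continuously on the solution in the topology of locally uniform convergence. So the condition $P(j_x^Nu)\ne0$ is open. The jet $j_x^Nu$ can be moved to any nearby point of $\cJ_N$ by adding to $u$ a small complex combination of the functions \eqref{eq:mult} with $\ell\le N$, translated to $x$. This proves density.

The complex random wave is a series in the functions \eqref{eq:mult}, where $Z$ runs over orthonormal bases of the spaces $\cH_\ell$. Its coefficients are independent non-degenerate complex Gaussian variables. The terms with $\ell>N$ do not contribute to the $N$-jet at the origin, and the remaining coefficients parametrize $\cJ_N$ linearly. Hence this jet has a density on $\cJ_N$, and almost surely it is not a zero of $P$. \qed

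\subsection{Concluding remarks and questions}\label{ss:final}
Theorem \ref{th:main} does not give a list of the exceptional solutions for $n\ge3$, and we do not have such a list. Two examples show that it would have to be richer than the planar one. Both have the form $u=AB$, $v=A\overline B$, where neither $A$ nor $B$ is a multiple of a real function, so the partner is non-trivial.

The first example is
\[
A=x_1+ix_2,\qquad B=\psi_1(|x|)+ix_3\psi_2(|x|).
\]
Here $u$ and $v$ are combinations of the functions \eqref{eq:mult}, and therefore they are Herglotz waves. Thus the last assertion of Corollary \ref{cor:entire} fails in every dimension $n\ge3$.

In the first example and in \eqref{eq:cyl}, the solution $u$ is an eigenfunction of an infinitesimal rotation or translation. The second example has a different origin. Put
\[
A=\sum_{k=1}^ne^{2\pi ik/n}\cos2x_k,\qquad B=\prod_{k=1}^n\cos x_k+i\prod_{k=1}^n\sin x_k.
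\]
Recall that
\[
2\cos2x\cos x=\cos3x+\cos x,\qquad 2\cos2x\sin x=\sin3x-\sin x.
\]
The coefficients of $A$ add up to zero, so in $AB$ and in $A\overline B$ the terms with frequencies $(\pm1,\dots,\pm1)$ cancel. The remaining frequencies have one coordinate $\pm3$ and all others $\pm1$. Hence both products satisfy $\Delta w+(n+8)w=0$, and a dilation turns them into periodic solutions of \eqref{eq:H}.

We finish with two questions. Is every exceptional Herglotz wave in $\R^3$ an eigenfunction of the infinitesimal rotation about some axis? Does $\dim\Sigma_N/h_N$ have a limit as $N\to\infty$, and if so, what is its value?

\begin{thebibliography}{99}

\bibitem{A} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{B} M. V. Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A \textbf{10} (1977), 2083--2091.

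\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{GKR} P. Grohs, S. Koppensteiner and M. Rathmair, \emph{Phase retrieval: uniqueness and stability}, SIAM Rev. \textbf{62} (2020), 301--350.

\bibitem{Ho} H. Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Math. 1000, Springer, 1983.

\bibitem{JP} Ph. Jaming and S. P\'erez-Esteva, \emph{The phase retrieval problem for solutions of the Helmholtz equation}, arXiv:1703.03742 (2017). Our comments refer to the arXiv text.

\bibitem{Ko} V. N. Kolokol'tsov, \emph{Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities}, Math. USSR-Izv. \textbf{21} (1983), 291--306.

\bibitem{Mi} W. Miller, Jr., \emph{Symmetry and Separation of Variables}, Addison-Wesley, 1977.

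\bibitem{Se} W. M. Seiler, \emph{Involution: The Formal Theory of Differential Equations and its Applications in Computer Algebra}, Springer, 2010.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{W} A. Walther, \emph{The question of phase retrieval in optics}, Optica Acta \textbf{10} (1963), 41--49.

\end{thebibliography}

\end{document}
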